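\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\norm}[2][]{\lVert #2\rVert_{#1}}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}
\title{Online analog codes from block codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schulman and Srivastava proved that a real-valued signal can be encoded
causally, at constant rate and with no gain in power, so as to withstand
adversarial noise of bounded time-weighted $\ell_1$ norm. Their proof is a
multiscale analysis of a lower triangular Gaussian matrix. We obtain their
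theorem by a short deterministic reduction to the classical, noncausal case.
The encoder runs a constant number of block codes side by side, with block
lengths that are fixed powers of the current time. The analysis consists of
two elementary observations about this schedule. The proof also gives rate
$\Omega(\delta)$ at a loss of $O_\delta(t^{\delta})$, and a single code for all
the time weightings. Combined with known explicit sections of $\ell_1$, it
yields the explicit construction that Schulman and Srivastava asked for.

\smallskip
\noindent\textsc{Keywords:}
\emph{Online coding, Analog signals, Euclidean sections, Explicit constructions.}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The problem}
Real samples $x_1,x_2,\dots$ arrive one at a time. After each arrival, an
encoder transmits $k$ linear combinations of the samples seen so far. At no
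time may the $\ell_2$ norm of the transmission exceed that of the signal. An
adversary adds noise $y$, and at every time $t$ the receiver must estimate
$(x_1,\dots,x_t)$.

Recent samples are necessarily less well protected than old ones. Schulman and
Srivastava~\cite{SS} therefore measure the decoding error and the noise,
respectively, in the time-weighted norms
\begin{equation}\label{eq:norms}
  \norm[\star_\mu(t)]{x}
  =\Bigg(\sum_{i=1}^{t}\Big(\frac{t-i+1}{t}\Big)^{\mu}x_i^2\Bigg)^{1/2},
  \qquad
  \norm[\dagger_\mu(kt)]{y}
  =\sum_{p=1}^{kt}\Big(\frac{kt}{kt-p+1}\Big)^{(1-\mu)/2}|y_p|,
\end{equation}
where $\mu\in[0,1]$ is a parameter. They prove that for each $\mu\in(0,1]$ and
$\delta\in(0,\frac12)$, a constant $k$ suffices for the receiver's estimate
$\hat x$ to satisfy
\begin{equation}\label{eq:goal}
  \norm[\star_\mu(t)]{\hat x-x}\le
  \frac{\norm[\dagger_\mu(kt)]{y}}{t^{1/2-\delta}}
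  \qquad\text{at every time $t$.}\tag{$*$}
\end{equation}

\subsection{Block coding and our main result}
If the encoder sees $n$ samples before it transmits anything, the corresponding
problem has a classical solution. Ka\v{s}in~\cite{Kashin} and Figiel,
Lindenstrauss and Milman~\cite{FLM} showed that $\R^n$ embeds isometrically in
$\R^{O(n)}$ in such a way that every unit vector acquires $\ell_1$ norm
$\Omega(\sqrt n)$. These embeddings are not causal, and causality is the
difficulty that~\cite{SS} overcomes. We show that it can be overcome by
scheduling alone.

\begin{theorem}[\textbf{Informal; see Theorem~\ref{thm:main} and
    Corollary~\ref{cor:explicit}}]
  For each $\delta\in(0,\frac12)$ there is a causal linear code of constant
  rate which obeys the power constraint and achieves~\eqref{eq:goal} for every
  $\mu\in[0,1]$. It consists of $O(1/\delta)$ parallel streams of block
  codewords. It can be constructed in deterministic polynomial time, and it is
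  decoded by linear programming.
\end{theorem}

The whole reduction to block coding is in Section~\ref{sec:matrix}. The block
codes themselves have a half-page existence proof, which we include in
Appendix~\ref{app:block}. Thus the theorem of~\cite{SS} is proved here from
first principles. An outside result is needed only for the additional claim of
a polynomial time construction.

\subsection{Related work}
The only earlier proof that we know of is the original one~\cite{SS}. It draws
a lower triangular Gaussian matrix whose variances decay away from the
diagonal. All time scales then share the same output coordinates, and one has
to show that they do not cancel each other. That proof uses the operator norm
bound of Bandeira and van Handel, three Gaussian tail estimates, four net
arguments, an induction over dyadic scales, a union bound over time, and a
separate treatment of the latest samples. In our code, different scales occupy
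different coordinates, so their contributions to the noise norm simply add.
Randomness and a net each appear once, in the classical block lemma.

The idea of transmitting a block encoding of a finished segment while the next
segment arrives, and of doing so at several scales in parallel, comes from the
discrete tree codes of Evans, Klugerman and Schulman~\cite{EKS}. They use
logarithmically many scales and obtain rate $\Omega(1/\log T)$ at depth $T$.
A bounded number of polynomially spaced scales occurs in Braverman's product
construction~\cite{Braverman}, and Gelles et al.~\cite{GHKRW} reach constant
rate by accepting vanishing distance. Cohen, Schulman and
Srivastava~\cite{CSS} discuss these constructions and prove limits on their
rate. Our contribution is to observe that the loss $t^\delta$
in~\eqref{eq:goal} pays for discarding all but $O(1/\delta)$ scales, and to give
a schedule which does this at all times within the power constraint. Explicit
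asymptotically good tree codes have recently been announced~\cite{DO,Wang};
they concern Hamming distance, and we do not use them.

The argument in Appendix~\ref{app:block} is Szarek's~\cite{Szarek} (see also
\cite[Lecture~4]{Ball}). The explicit block codes are those of Guruswami, Lee
and Razborov~\cite{GLR}. The decoder and its analysis are taken from~\cite{SS}.

\subsection{Discussion}
Corollary~\ref{cor:explicit} answers the first open question in~\cite{SS},
which asks for an explicit construction. Another question raised there is how
far the loss $t^\delta$ can be lowered at constant rate, given their lower
bound of order $\sqrt{\log t}$. We do not address this question: in our
construction the rate tends to zero with $\delta$.

\section{Online codes and block codes}

\subsection{Notation}
Write $[t]=\{1,\dots,t\}$, and let $x_W$ be the restriction of $x$ to an index
set $W$. The coordinates \emph{sent at time $u$} are those numbered
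$k(u-1)+1,\dots,ku$. A finite or infinite matrix $\C$ is \emph{$k$-lower
triangular} if, for each $u$, the rows with these numbers vanish outside the
first $u$ columns. Its upper left $kt\times t$ submatrix is denoted by $\C_t$.

When $t$ and $\mu$ are fixed, we put
\[
  w_u=\Big(\frac{t}{t-u+1}\Big)^{(1-\mu)/2},
  \qquad\text{so that } w_1\le w_2\le\dots\le w_t .
\]
A coordinate $p$ sent at time $u$ has $kt-p+1\le k(t-u+1)$, so its weight in
$\norm[\dagger_\mu(kt)]{\cdot}$ is at least $w_u$. Also, by~\eqref{eq:norms},
\begin{equation}\label{eq:star}
  t\,\norm[\star_\mu(t)]{x}^2=\sum_{i=1}^t w_i^2\,(t-i+1)\,x_i^2 .
\end{equation}

Let $r$ be a positive integer and $\kappa$ a positive non-increasing function.
An \emph{$(r,\kappa)$ block family} is a sequence of $rn\times n$ matrices
$A_n$, one for each $n\ge1$, such that
\begin{equation}\label{eq:block}
  \norm[2]{A_nx}\le\norm[2]{x}
  \quad\text{and}\quad
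  \norm[1]{A_nx}\ge\kappa(n)\sqrt n\,\norm[2]{x}
  \qquad\text{for all }x\in\R^n .
\end{equation}
No triangularity is required of these matrices.

\subsection{The main theorem and the code}

\begin{theorem}[\textbf{The online code}]\label{thm:main}
  Given $\delta\in(0,\frac12)$, let $L=\ceil{1/\delta}$, $k_0=2L+2$ and
  $c_0=1/(320L)$. For every $k\ge k_0$ there is an infinite $k$-lower
  triangular matrix $\C$ with the following properties, for all $t\ge1$,
  $x\in\R^t$ and $\mu\in[0,1]$.
  \begin{enumerate}
  \item \textbf{\textup{Power}}: $\norm[2]{\C_tx}\le\norm[2]{x}$.
  \item \textbf{\textup{Robust invertibility}}:
    $\norm[\dagger_\mu(kt)]{\C_tx}\ge c_0\,t^{1/2-\delta}\norm[\star_\mu(t)]{x}$.
  \end{enumerate}
\end{theorem}

Truncating to $\C_T$ gives \cite[Theorem~2.1]{SS}. In that statement the matrix
may depend on $T$ and $\mu$, the constants are unspecified and may depend on
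$\mu$, and $\mu=0$ is excluded. Theorem~\ref{thm:main} follows at once from the
next two statements, since $1/L\le\delta$.

\begin{lemma}[\textbf{Block codes; Ka\v{s}in~\cite{Kashin}}]\label{lem:block}
  There is a $(2,\frac1{64})$ block family.
\end{lemma}

\begin{theorem}[\textbf{The reduction}]\label{thm:reduction}
  Given an $(r,\kappa)$ block family and integers $L\ge1$ and $k\ge r(L+1)$,
  there is an infinite $k$-lower triangular matrix $\C$ such that, for all
  $t\ge1$, $x\in\R^t$ and $\mu\in[0,1]$,
  \[
    \norm[2]{\C_tx}\le\norm[2]{x}
    \qquad\text{and}\qquad
    \norm[\dagger_\mu(kt)]{\C_tx}
    \ge\frac{\kappa(t)}{5L}\,t^{1/2-1/L}\norm[\star_\mu(t)]{x}.
  \]
\end{theorem}

Before proving these, we recall from~\cite{SS} how the matrix is used. By time
$t$ the receiver holds $z=\C_tx+y$. It solves a linear program to find
$\hat x\in\R^t$ minimizing $\norm[\dagger_\mu(kt)]{z-\C_t\hat x}$. Since $x$ is
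one of the candidates,
\[
  c_0\,t^{1/2-\delta}\norm[\star_\mu(t)]{\hat x-x}
  \le\norm[\dagger_\mu(kt)]{\C_t\hat x-z}+\norm[\dagger_\mu(kt)]{z-\C_tx}
  \le2\norm[\dagger_\mu(kt)]{y}.
\]
This is~\eqref{eq:goal} up to the constant factor $2/c_0$.

\begin{remark}\label{rem:constant}
  A larger constant $k$ removes this factor. Stacking $m$ copies of
  $A_n/\sqrt m$ turns an $(r,\kappa)$ block family into an
  $(mr,\sqrt m\,\kappa)$ block family. Taking $m=\ceil{4/c_0^2}$ thus raises
  the constant $c_0$ to at least $2$, and gives~\eqref{eq:goal} exactly as
  written.
\end{remark}

\section{Overview}
At time $t$, the sample $x_i$ has age $a=t-i+1$ and contributes $w_i^2ax_i^2$
to~\eqref{eq:star}. Suppose that $x_i$ lies in a block of $n$ samples whose
codeword was sent in full between times $i$ and $t$. By~\eqref{eq:block}, it
then contributes at least $\kappa(n)^2w_i^2nx_i^2$ to the squared noise norm of
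the transmission. So each sample should lie in a fully transmitted block whose
length is close to its age.

Matching every age within a constant factor would take about $\log t$ block
lengths. But we may lose a small power of $t$, so the $L+1$ lengths
$1,t^{1/L},t^{2/L},\dots,t$ are enough. The encoder does not know the decoding
time $t$, and uses the current time in its place. The longest blocks then
re-encode the entire history at each power of two, which takes care of samples
with $i\ll t$. A mild attenuation keeps the total energy of these repetitions
bounded.

\section{The encoding matrix}\label{sec:matrix}

\subsection{Tracks and packets}
We use \emph{tracks} $\ell=0,1,\dots,L$, each of which owns $r$ of the $k$
coordinates sent at each time. Any remaining coordinates are zero. Each track
sends \emph{packets} back to back, beginning at time $1$. A packet that starts
at time $s$ on track $\ell$ has \emph{length}
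\[
  n=\ceil{s^{\ell/L}}\le s .
\]
It \emph{reads} the last $n$ indices, $W=\{s-n+1,\dots,s\}$, and its content is
the vector
\begin{equation}\label{eq:packet}
  \frac{s^{-1/(2L)}}{2L}\,A_nx_W\in\R^{rn}.
\end{equation}
This vector is sent $r$ entries at a time, at times $s,\dots,s+n-1$. The next
packet on the track starts at time $s+n$.

Every transmitted number is a linear function of samples that have already
arrived, so this defines an infinite $k$-lower triangular matrix $\C$. Distinct
packets occupy disjoint sets of rows. We write $s_P$, $n_P$ and $W_P$ for the
data of a packet $P$.

\subsection{Two properties of the schedule}

\begin{lemma}[\textbf{No sample is read too often}]\label{lem:few}
  For each index $i$ and each track, the sum of $s_P^{-1/L}$ over the packets
  $P$ on that track which read $i$ is at most $2L$.
\end{lemma}

\begin{proof}
  If a packet with start $s$ and length $n$ reads $i$, then $1\le s-i+1\le n$.
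  Any later packet on the track starts at a time $s'\ge s+n$, so
  $s'-i+1\ge2(s-i+1)$. Number the packets that read $i$ by $j=0,1,\dots$ in
  order of time. Packet $j$ then has $s\ge s-i+1\ge2^j$. Hence the sum is at
  most $1/(1-2^{-1/L})\le2L$, where we used $2^{-z}\le1-z/2$ for $z\in[0,1]$.
\end{proof}

\begin{lemma}[\textbf{Every sample is in a long finished packet}]\label{lem:long}
  For $1\le i\le t$, there is a packet that reads $i$, is sent in full by time
  $t$, and has length at least $(t-i+1)/(6t^{1/L})$.
\end{lemma}

\begin{proof}
  On track $\ell$, consider the first packet with start $s\ge i$, and let $n$
  be its length. We claim that it reads $i$ and that $s\le2i$. This is clear if
  $i=1$. Otherwise the preceding packet has start $s'<i$ and length
  $n'\le\min(n,s')$. As $s=s'+n'$, we get $s-n\le s'<i$ and $s\le2s'<2i$, as
  claimed. In particular,
  \[
    i^{\ell/L}\le n\le3\,i^{\ell/L}.
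  \]

  List these $L+1$ packets in order of $\ell$, and continue the list with all
  the later packets on track $L$. On that track $n=s$, so these later packets
  also read $i$, and each is twice as long as the one before. The lengths in
  the list therefore begin with $1$, are unbounded, and grow by a factor of at
  most $3t^{1/L}$ at each step.

  Take the packet in the list just before the first one of length greater than
  $(t-i+2)/2$. It exists because $(t-i+2)/2\ge1$, and its length $n$ satisfies
  \[
    \frac{t-i+2}{6t^{1/L}}<n\le\frac{t-i+2}{2}.
  \]
  Since it reads $i$, it starts by time $i+n-1$, and so ends by time
  $i+2n-2\le t$.
\end{proof}

\subsection{Power and invertibility}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
  Fix $t$, $\mu$ and $x\in\R^t$. Each nonzero entry of $\C_tx$ belongs to a
  packet that has started by time $t$. By~\eqref{eq:block}, \eqref{eq:packet}
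  and Lemma~\ref{lem:few},
  \[
    \norm[2]{\C_tx}^2
    \le\frac1{4L^2}\sum_{P:\,s_P\le t}s_P^{-1/L}\sum_{i\in W_P}x_i^2
    \le\frac{(L+1)\cdot2L}{4L^2}\,\norm[2]{x}^2
    \le\norm[2]{x}^2 .
  \]

  For the lower bound, let $F$ be the set of packets sent in full by time $t$.
  If $P\in F$, then $n_P\le s_P\le t$, and each coordinate of $P$ has weight at
  least $w_{s_P}$ in the noise norm. Since packets occupy disjoint coordinates,
  \eqref{eq:block} and~\eqref{eq:packet} give
  \[
    \norm[\dagger_\mu(kt)]{\C_tx}\ge\frac{\kappa(t)}{2L\,t^{1/(2L)}}\,S,
    \qquad\text{where}\quad
    S=\sum_{P\in F}w_{s_P}\sqrt{n_P}\,\norm[2]{x_{W_P}} .
  \]
  The terms of $S$ are non-negative, so $S^2$ is at least the sum of their
  squares. Thus
  \[
    S^2\ge\sum_{i=1}^tx_i^2\sum_{P\in F:\,i\in W_P}w_{s_P}^2\,n_P
    \ge\sum_{i=1}^tx_i^2\,w_i^2\,\frac{t-i+1}{6t^{1/L}}
    =\frac{t^{1-1/L}}{6}\,\norm[\star_\mu(t)]{x}^2 .
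  \]
  In the second step we kept, for each $i$, only the packet given by
  Lemma~\ref{lem:long}; it has $s_P\ge i$, and hence $w_{s_P}\ge w_i$. The last
  step is~\eqref{eq:star}. As $2\sqrt6<5$, the theorem follows.
\end{proof}

\section{An explicit code}\label{sec:explicit}
This section is not needed for Theorem~\ref{thm:main}. Since the reduction is
deterministic, it turns explicit block codes into explicit online codes. We use
the case $\eta=\frac12$ of \cite[Theorem~1.1]{GLR}.

\begin{theorem}[\textbf{Guruswami, Lee and Razborov~\cite{GLR}}]\label{thm:GLR}
  Given $N$, one can construct in deterministic time polynomial in $N$ an
  integer matrix whose kernel $X\subseteq\R^N$ has dimension at least $N/2$ and
  satisfies $\norm[1]{z}\ge\sqrt N\norm[2]{z}/\Delta(N)$ for all $z\in X$. Here
  $\Delta(N)=(\log N)^{O(\log\log\log N)}=N^{o(1)}$ as $N\to\infty$.
\end{theorem}

\begin{corollary}[\textbf{Explicit online codes}]\label{cor:explicit}
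  Fix $\delta\in(0,\frac12)$ and $k\ge2\ceil{2/\delta}+2$. Both conclusions of
  Theorem~\ref{thm:main} hold, with some $c_0=c_0(\delta)>0$, for a rational
  $k$-lower triangular matrix $\C$ such that $\C_t$ is computable in
  deterministic time polynomial in $t$.
\end{corollary}

\begin{proof}
  Apply Theorem~\ref{thm:GLR} with $N=2n$. Gaussian elimination and
  Gram--Schmidt orthogonalization over $\mathbb{Q}$ produce $n$ nonzero
  orthogonal vectors of $X$ in polynomial time. Scale each by a power of two so
  that its length lies in $(\frac12,1]$, and let these be the columns of $A_n$.
  Then $\frac12\norm[2]{x}\le\norm[2]{A_nx}\le\norm[2]{x}$. So the $A_n$ form a
  $(2,\kappa)$ block family with $\kappa(n)=c\,n^{-\delta/2}$, for some
  $c=c(\delta)>0$. Now use the construction of Section~\ref{sec:matrix} with
  $L=\ceil{2/\delta}$.

  To make the entries rational, round each factor $s^{-1/(2L)}$
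  in~\eqref{eq:packet} down to a power of two. This multiplies each row of $\C$
  by a number in $(\frac12,1]$, which preserves the power bound and at worst
  halves $c_0$.
\end{proof}

Remark~\ref{rem:constant} applies to this code too; rounding $m$ up to a perfect
square keeps the entries rational.

\appendix

\section{Block codes from a volume estimate}\label{app:block}
The following argument is due to Szarek~\cite{Szarek}. Integrals over spheres
are taken with respect to the uniform probability measure.

\begin{proof}[Proof of Lemma~\ref{lem:block}]
  Let $N=2n$, and consider the norm $f(z)=\norm[1]{z}/\sqrt N\le\norm[2]{z}$ on
  $\R^N$. Its unit ball has volume $(2\sqrt N)^N/N!$, while the Euclidean unit
  ball contains a cube of volume $(2/\sqrt N)^N$. Writing the ratio of the
  volumes of the two balls in polar coordinates, we get
  \[
    \int_{S^{N-1}}f(z)^{-N}\,dz\le\frac{N^N}{N!}\le e^N .
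  \]
  Let $A$ consist of the first $n$ columns of a uniformly random $N\times N$
  orthogonal matrix. For each unit vector $u$, the vector $Au$ is uniform on
  $S^{N-1}$. By averaging, we can therefore fix an isometry $A$ with
  \[
    \int_{S^{n-1}}f(Au)^{-2n}\,du\le e^{2n}.
  \]

  Take any $v\in S^{n-1}$, and put $\varepsilon=f(Av)\in(0,1]$. On the cap
  $\{u\in S^{n-1}:\norm[2]{u-v}\le\varepsilon\}$, the triangle inequality gives
  $f(Au)\le2\varepsilon$. This cap has measure at least $(\varepsilon/3)^n$.
  Indeed, the caps of radius $\varepsilon$ around a maximal
  $\varepsilon$-separated subset of $S^{n-1}$ cover the sphere. There are at
  most $(3/\varepsilon)^n$ of them, because the open balls of radius
  $\varepsilon/2$ with the same centers are disjoint and lie in a ball of radius
  $3/2$. Restricting the last integral to the cap around $v$, we find
  \[
    (\varepsilon/3)^n(2\varepsilon)^{-2n}\le e^{2n},
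    \qquad\text{that is,}\qquad
    \varepsilon\ge\frac1{12e^2}.
  \]
  Hence $\norm[1]{Av}=\varepsilon\sqrt{2n}\ge\sqrt n/64$, and we may take
  $A_n=A$.
\end{proof}

\end{document}
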